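# Surface groups from nondiscrete free groups: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuillard, Gelander, Souto and Storm showed that a nondiscrete free subgroup of rank $r\ge2$ of a locally compact group lies in a surface subgroup of genus $2r$. We give a short proof that uses no structure theory of locally compact groups and no Lie theory. The same proof gives every genus $g\ge r+1$ and applies to completely metrizable groups.

## 1. Known results and what is new

Topological groups are Hausdorff. A *surface group* is the fundamental group of a closed orientable surface of genus at least $2$.

The main theorem of Breuillard, Gelander, Souto and Storm [3, Theorem 1.2] says that a nondiscrete free subgroup of finite rank $r\ge2$ of a locally compact group is contained in a surface subgroup of genus $2r$. Their argument rests on the solution of Hilbert's fifth problem, which supplies an open subgroup that is a Lie group modulo a compact normal subgroup. It splits into two cases, and it also uses lifting of one-parameter subgroups, the structure of automorphism groups of compact groups, and real analyticity.

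Barlev and Gelander [1, Theorem 1.7] reported a mistake in that argument and corrected it, following a similar approach. They also obtained every genus $g\ge2r$. This is the best previous result I know, and I know of no proof that avoids the structure theory. Beyond locally compact groups, the method has been adapted to particular groups, including $\mathrm{Sym}(\mathbb Z)$ [5] and groups of germs of diffeomorphisms [4].

**Theorem.** *Let $G$ be a topological group that is locally compact or completely metrizable. Let $F\le G$ be a nondiscrete free subgroup of finite rank $r\ge2$. Then for every $g\ge r+1$ there is a surface group $\Gamma$ of genus $g$ with $F\le\Gamma\le\overline F$.*

Taking $g=2r$ gives the theorem of [3]. Discrete subgroups are closed, so a dense subgroup of a nondiscrete group is nondiscrete. Hence, if $G$ is nondiscrete and has a dense free subgroup of rank $r$, it has dense surface subgroups of all genera $g\ge r+1$. (Nondiscreteness of $G$ is implicit in the corresponding clause of [3], and is clearly necessary.)

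Three things are new.

1. **The proof.** It uses textbook facts about free groups, the bound on the number of roots of a polynomial, and Baire's theorem. There are no cases according to the type of $G$ or the parity of $g$.
2. **The genus.** The bound $2r$ drops to $r+1$, which is within one of optimal (§5).
3. **The class of groups.** We need only that closed subsets of finite powers of $G$ are Baire spaces. In particular, the theorem holds for all Polish groups.

**The idea.** As in [3], we combine Dehn twists, a lemma of Baumslag [2], and Baire's theorem. In [3] the structure theory serves to control high powers of the twist. We start instead from a representation that kills the twisting curve, so that every power of the twist fixes it. Given $w\neq1$, we *first* choose the power of the twist, and *then* choose a small perturbation after which $w$ survives. The perturbed representations stay in a single orbit of an automorphism group. The same perturbation is therefore available at every point of the orbit, and Baire's theorem applies to the orbit closure.

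**Conventions.** We write $[a,b]=aba^{-1}b^{-1}$ and denote composition of maps by juxtaposition. We use these standard facts about free groups.

- Subgroups of free groups are free, and any $n$ generators of a free group of rank $n$ form a basis.
- The centralizer $C$ of an element $v\ne1$ is the maximal cyclic subgroup containing $v$. It is *malnormal*: $C\cap hCh^{-1}=\{1\}$ for $h\notin C$.
- A free group of finite rank embeds in $\mathrm{SL}_2(\mathbb R)$ as a Schottky group, so that every nontrivial element has trace of absolute value greater than $2$.

## 2. Two lemmas on free groups

The first lemma is a form of Baumslag's lemma [2]; a related proof using hyperbolic isometries is sketched in [4, Lemma 3.2]. What matters here is that the bound on $n$ does not depend on $v$.

**Lemma 1.** *Let $v\neq 1$ and $h_0,\dots,h_k$, with $k\ge1$, be elements of a free group of finite rank. Suppose $v$ commutes with none of $h_1,\dots,h_{k-1}$. Let $p_1,\dots,p_k$ be nonzero integers and put $N=\sum|p_j|$. Then*
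$$h_0\,v^{np_1}h_1\cdots v^{np_k}h_k\ne1\qquad\text{for some }n\in\{0,1,\dots,2N\}.$$

*Proof.* Use a Schottky embedding, conjugated so that $v=\Delta(\lambda)$ with $|\lambda|>1$, where $\Delta(s)=\operatorname{diag}(s,s^{-1})$.

For $0<j<k$, the matrix $h_j$ has no zero entry. Otherwise it would carry a coordinate axis to a coordinate axis, so $v$ and $h_jvh_j^{-1}$ would share an eigenvector. Their commutator would have trace $2$ and so be trivial, contradicting malnormality.

The matrix
$$W(s)=h_0\,\Delta(s)^{p_1}h_1\cdots\Delta(s)^{p_k}h_k$$
is a Laurent polynomial in $s$ with exponents in $[-N,N]$. Its coefficient of $s^N$ is $h_0E_1h_1\cdots E_kh_k$, where each $E_j$ is $\operatorname{diag}(1,0)$ or $\operatorname{diag}(0,1)$. This coefficient is nonzero by the previous paragraph. So $s^N(W(s)-I)$ is a nonzero matrix polynomial of degree $2N$. It cannot vanish at all of the $2N+1$ points $1,\lambda,\dots,\lambda^{2N}$. ∎

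Now let $F\le G$ be as in the Theorem, with basis $x_1,\dots,x_r$. Let $F*\langle t\rangle$ be the abstract free group with basis $x_1,\dots,x_r,t$. For $u\in G$, let
$$\varepsilon_u:F*\langle t\rangle\to G$$
be the homomorphism that is the identity on $F$ and sends $t$ to $u$. For fixed $w$, the element $\varepsilon_u(w)$ depends continuously on $u$.

The next lemma is the only place where nondiscreteness is used.

**Lemma 2.** *If $1\ne w\in F*\langle t\rangle$, then every neighbourhood $U$ of $1$ in $F$ contains an element $u$ with $\varepsilon_u(w)\ne1$.*

*Proof.* This is clear if $w\in F$. Otherwise write $w=h_0t^{p_1}h_1\cdots t^{p_k}h_k$ with $k\ge1$, all $p_j\neq0$, all $h_j\in F$, and $h_1,\dots,h_{k-1}\ne1$. Put $N=\sum|p_j|$. Choose a neighbourhood $V$ of $1$ in $F$ such that $v^n\in U$ whenever $v\in V$ and $0\le n\le2N$.

The centralizer $C$ in $F$ of a nontrivial element is closed in $F$. It has empty interior: otherwise $C$ would be open, and so would $C\cap hCh^{-1}=\{1\}$ for $h\in F\setminus C$. A finite union of nowhere dense sets is nowhere dense. Hence some $v\in V\setminus\{1\}$ commutes with none of $h_1,\dots,h_{k-1}$. Take $u=v^n$, with $n$ given by Lemma 1. ∎

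## 3. The surface group of genus $r+1$

This section is purely algebraic. Let
$$\Gamma=\langle a_1,b_1,\dots,a_r,b_r,c,d\mid[a_1,b_1]\cdots[a_r,b_r][c,d]\rangle .$$
Put
$$A=\langle a_1,b_1,\dots,a_r,b_r\rangle,\qquad B=\langle c,d\rangle,\qquad\gamma=[c,d]\in A\cap B .$$
Let $M$ be the group of automorphisms of $\Gamma$ that fix $a_1,\dots,a_r$. It acts by precomposition on homomorphisms defined on $\Gamma$.

We need some classical elements of $M$: two Dehn twists and $r$ handle slides. Each is induced by an automorphism of the free group on the generators that fixes the relator. Generators not mentioned are fixed.

The Dehn twists are
$$R:\ d\mapsto dc,\qquad\qquad\sigma:\ c\mapsto\gamma c\gamma^{-1},\quad d\mapsto\gamma d\gamma^{-1}.$$

To define the handle slide $T_i$, for $1\le i\le r$, put
$$m=[a_{i+1},b_{i+1}]\cdots[a_r,b_r],\qquad\tilde c=mc,\qquad e=(b_ia_i^{-1}b_i^{-1})(\tilde c\,d\,\tilde c^{-1}).$$
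Use $\tilde c$ as a free generator in place of $c$, and set
$$T_i:\ b_i\mapsto e\,b_i\,a_i,\quad\tilde c\mapsto e\,\tilde c .$$
This conjugates both factors of $e$ by $e$, so it fixes $e$. It is therefore invertible, and for every $n\in\mathbb Z$ its $n$th power is $b_i\mapsto e^nb_ia_i^n$, $\tilde c\mapsto e^n\tilde c$. It fixes the relator because $[a_i,b_i]\,m\,[c,d]=a_i\,e\,m\,d^{-1}$.

We use $T_i$ only through the following rule. Suppose a homomorphism $\rho$ kills $b_i,\dots,b_r$, and hence $m$. Then $\rho T_i^n$ agrees with $\rho$ on all generators except
$$b_i\mapsto\eta^n\rho(a_i)^n,\qquad c\mapsto\eta^n\rho(c),\qquad\text{where }\eta=\rho(a_i^{-1}cdc^{-1}).\tag{1}$$

Define $q,f:\Gamma\to F*\langle t\rangle$ by
$$q(a_i)=x_i,\quad q(b_i)=1,\quad q(c)=t,\quad q(d)=1,\qquad\qquad f=q\,R\,T_1^2\,T_2^2\cdots T_r^2 .$$

**Lemma 3.**

*(a) The homomorphisms $\varepsilon_uf$, for $u\in F$, lie in a single $M$-orbit.*

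*(b) We have $f(a_i)=x_i$ and $f(d)=t$. The groups $A$ and $B$ are free on their given generators, and $f$ is injective on each of them.*

*Proof.* (a) Rule (1), with $\eta=x_i^{-1}$, gives $\varepsilon_uq\,T_i^n=\varepsilon_{x_i^{-n}u}\,q$. Since the $x_i$ generate $F$, the maps $\varepsilon_uq$ with $u\in F$ lie in one orbit. As $f\in qM$, the maps $\varepsilon_uf$ lie in the same orbit.

(b) The map $qR$ sends $a_i$ to $x_i$, kills every $b_i$, and sends both $c$ and $d$ to $t$. Apply (1) with $n=2$ for $i=1,\dots,r$ in turn. The images of the $a_i$ and of $d$ never change. Write $\beta_it$ for the image of $c$ after step $i$. Then
$$\beta_0=1,\qquad\beta_i=(x_i^{-1}\beta_{i-1}t\beta_{i-1}^{-1})^2\beta_{i-1},\qquad f(b_i)=\beta_i\beta_{i-1}^{-1}x_i^2 .$$
Put $z_i=\beta_{i-1}^{-1}x_i^{-1}\beta_{i-1}$, so that $\beta_i=\beta_{i-1}(z_it)^2$. With $i$ running from $1$ to $r$,
$$f(A)=\langle x_i,\beta_i\rangle=\langle z_i,\beta_i\rangle=\langle z_i,(z_it)^2\rangle=\langle z_i,\ tz_it\rangle .$$
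In particular $z_1,\dots,z_r,t$ generate $F*\langle t\rangle$, so they form a basis of it.

Consider a reduced word in the $2r$ elements $z_i$ and $tz_it$, and expand it in this basis. Two consecutive $z$-letters are either separated by a nonzero power of $t$ or are not mutually inverse. So no $z$-letter cancels, and $f(A)$ is free of rank $2r$. Its $2r$ generators $f(a_i),f(b_i)$ are therefore a basis. This proves the assertions about $A$.

It follows that $f(\gamma)\ne1$. Thus $f(c)$ and $f(d)$ do not commute, so they form a basis of a free group of rank $2$. This proves the assertions about $B$. ∎

The last lemma is Baumslag's twisting argument; compare [3, Corollary 2.2].

**Lemma 4.** *If $1\ne w\in\Gamma$, then $f\sigma^n(w)\ne1$ for some $n\ge0$.*

*Proof.* Write $w=w_0w_1\cdots w_k$, where $k$ is even and as small as possible, $w_j\in A$ for even $j$, and $w_j\in B$ for odd $j$. If $k=0$, take $n=0$.

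Otherwise, no $w_j$ with $0<j<k$ lies in $\langle\gamma\rangle$, since we could then merge it with its two neighbours. In both $A$ and $B$, the element $\gamma$ is a cyclically reduced word in which each generator occurs exactly once with exponent $+1$. It is therefore not a proper power, and its centralizer in either group is $\langle\gamma\rangle$.

Put $v=f(\gamma)$ and $h_j=f(w_j)$. By Lemma 3(b), $v$ commutes with none of $h_1,\dots,h_{k-1}$. Lemma 1 now applies to
$$f\sigma^n(w)=h_0\,v^nh_1v^{-n}\,h_2\cdots v^nh_{k-1}v^{-n}\,h_k .\qquad∎$$

## 4. Proof of the Theorem

**Genus $r+1$.** Regard $\operatorname{Hom}(\Gamma,G)$ as a closed subset of $G^{2r+2}$. The group $M$ acts on it by homeomorphisms. Put
$$\rho_0=\varepsilon_1f,\qquad Y=\overline{\rho_0M}.$$
The space $Y$ is nonempty and $M$-invariant. It is locally compact or completely metrizable, so it is a Baire space. Every $\rho\in Y$ sends $a_i$ to $x_i$ and takes values in $\overline F$. It therefore suffices to find an injective $\rho\in Y$.

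For $w\in\Gamma\setminus\{1\}$, consider the open set
$$Y_w=\{\rho\in Y:\rho(w)\ne1\}.$$

We claim that $\rho_0\in\overline{Y_w}$. By Lemma 4, fix $n$ with $f\sigma^n(w)\ne1$. The map
$$u\longmapsto\varepsilon_uf\sigma^n\qquad(u\in F)$$
is continuous, and it takes values in $Y$ by Lemma 3(a). Its value at $u=1$ is $\rho_0\sigma^n=\rho_0$, because $\rho_0$ kills $d$ and hence $\gamma$. By Lemma 2, applied to $f\sigma^n(w)$, it takes a value in $Y_w$ on every neighbourhood of $1$. This proves the claim.

Now let $\phi\in M$. The claim for $\phi(w)$ gives
$$\rho_0\phi\in\overline{Y_{\phi(w)}}\,\phi=\overline{Y_w}.$$
Thus $Y_w$ is dense in $Y$. Since $\Gamma$ is countable, Baire's theorem gives a point $\rho\in\bigcap_{w\ne1}Y_w$. This $\rho$ is injective.

**Larger genus.** It suffices to enlarge $F$ inside $\overline F$ to a free group of rank $g-1$. The enlarged group is again nondiscrete, so the case just proved applies to it.

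For $1\ne w\in F*\langle t\rangle$, the set $\{u\in\overline F:\varepsilon_u(w)\ne1\}$ is open in $\overline F$. Its closure contains each $h\in F$, by Lemma 2 applied to the image of $w$ under the automorphism $t\mapsto ht$. So it is dense. By Baire's theorem, $\varepsilon_u$ is injective for some $u\in\overline F$, and then $\langle F,u\rangle$ is free of rank $r+1$. Repeat until the rank is $g-1$. ∎

## 5. Two complements

Neither of these is needed for the Theorem.

### The genus cannot in general be less than $r$

Let $G$ be the profinite completion of $F$. Suppose $F\le\Gamma\le G$, where $\Gamma$ is a surface group with standard generators $a_1,b_1,\dots,a_g,b_g$. Every homomorphism from $F$ to a finite group extends uniquely to a continuous homomorphism on $G$. Restricting these extensions to $\Gamma$ embeds $\operatorname{Hom}(F,\mathbb F_3)$ in $\operatorname{Hom}(\Gamma,\mathbb F_3)=\mathbb F_3^{2g}$.

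Any two elements $\chi,\psi$ of $\operatorname{Hom}(F,\mathbb F_3)$ are the superdiagonal entries of a homomorphism from $F$ to the unitriangular $3\times3$ matrices over $\mathbb F_3$. Extending it and evaluating on the surface relator gives
$$\sum_i\bigl(\chi(a_i)\psi(b_i)-\chi(b_i)\psi(a_i)\bigr)=0 .$$
So a symplectic space of dimension $2g$ has an isotropic subspace of dimension $r$, and $g\ge r$. We do not decide whether $g=r$ is always possible.

### The equivalence for compact groups

Theorem 1.1 of [3] says that *a compact group $G$ has a dense nonabelian free subgroup of finite rank if and only if it has a dense surface subgroup.* The forward implication follows from our Theorem, since infinite subgroups of compact groups are nondiscrete. For completeness we prove the converse. We follow the strategy of [3], with Britton's lemma in place of Baumslag's.

Let $\Gamma$ be dense in $G$ and presented as in §3, now with $r\ge1$. Put $P=\prod[a_i,b_i]$ and $a=a_1$. Then $\Gamma$ is the HNN extension of the free group $\Lambda=\langle a_i,b_i,d\rangle$ with stable letter $c$ and relation $cdc^{-1}=P^{-1}d$. The associated subgroups $\langle d\rangle$ and $\langle P^{-1}d\rangle$ are malnormal in $\Lambda$ and meet $\langle a\rangle$ trivially.

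For $\kappa\in K=\overline{\langle a\rangle}$, define $\pi_\kappa:\Lambda*\langle t\rangle\to G$ to be the identity on $\Lambda$ and to send $t$ to $\kappa c\kappa$. The closure of its image contains $\Lambda$, hence $K$, hence $c$. So the image is dense.

Let $w$ be a reduced word involving $t$. In $\pi_{a^n}(w)$, two consecutive stable letters of opposite sign are separated by an element $a^{\pm n}ha^{\mp n}$ with $1\ne h\in\Lambda$. By malnormality, this element lies in a given associated subgroup for at most one $n$. Britton's lemma [6, Ch. IV.2] says that a word involving the stable letter is nontrivial if no such separating element lies in an associated subgroup. Hence $\pi_{a^n}(w)\ne1$ for all but finitely many $n\in\mathbb Z$.

The infinite compact group $K$ has no isolated points, so the open set $\{\kappa\in K:\pi_\kappa(w)\ne1\}$ is dense. By Baire's theorem some $\pi_\kappa$ is injective. Its image is a dense free subgroup of rank $2r+2$. ∎
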